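# Lie brackets on the tangent complex of a simplicial object in a tangent category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aintablian and Blohmann construct the Lie algebroid of a groupoid object in a tangent category, under infinitely many conditions on pullbacks. We extend their theorem to higher groupoids, and more generally to all simplicial objects that satisfy a first-order lifting condition. No limits of the simplicial object are assumed to exist. The tangent complex of such an object is quasi-isomorphic to the normalized complex of a canonical simplicial Lie–Rinehart algebra. Given linear lifts and characteristic zero, the tangent complex is itself an $L_\infty$-algebroid. For Lie $\infty$-groupoids the result agrees, up to quasi-isomorphism, with that of Cabrera and del Hoyo. For ordinary groupoids we reduce the hypotheses to preservation of the object of composable triples, and show that composable pairs do not suffice.

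## 1. Introduction

### 1.1 Previous results

Let $G$ be a groupoid object in a cartesian tangent category with scalar multiplication. Aintablian and Blohmann call $G$ *differentiable* if several infinite families of pullbacks exist and
$$T^n(G_1\times_{G_0}G_k)\cong T^nG_1\times_{T^nG_0}T^nG_k\qquad\text{for all } n,k.$$
They remark that $n\le2$ would suffice. They prove that the sections of the source-vertical tangent bundle along the units are then the invariant vector fields, and form an abstract Lie algebroid [2, Theorems 7.4 and 7.5].

Burke [8] had earlier constructed the bracket, assuming that all pullbacks that occur exist and are preserved by $T$. Lanfranchi [15], building on work of Cockett and Schwarz, constructs internal Lie algebras of group objects. All these results concern ordinary groups and groupoids.

For higher groupoids, brackets are known in particular geometric settings.

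* For finite-dimensional simplicial manifolds, Ševera's programme [23] was developed by Li, Ryvkin, Wessel and Zhu [16] and by Dorsch [13]. Rogers [22] treats finite-dimensional Lie $\infty$-groups. Cabrera and del Hoyo [9] construct the higher Lie algebroid of every such simplicial manifold.
* In derived algebraic and differential geometry there are deformation-theoretic constructions, due to Pridham and Nuiten among others; see [19, 7].

These methods use function algebras, odd parameters or Artinian test objects, none of which controls the geometry of a general tangent category. Aintablian's thesis [1] takes up the problem for higher groupoids in tangent categories. To my knowledge it proposes an infinitesimal object in the style of Ševera without constructing brackets, although I have not checked this against its full text. I know of no earlier construction of the brackets in this generality.

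### 1.2 Conventions

Throughout, $\mathcal C$ is a tangent category in Rosický's sense, so it has negatives. If $\mathcal C$ is cartesian with scalar $R$-multiplication, put $\mathcal O(U)=\mathcal C(U,R)$. Otherwise put $\mathcal O(U)=\mathbb Z$, with vector fields acting by zero.

For $x:U\to M$ let $T_x=\{u:U\to TM\mid \pi\circ u=x\}$, and let $\mathfrak X(M)=T_{\mathrm{id}_M}$. Write $f_*u=Tf\circ u$. For faces and degeneracies we abbreviate this to $d_iu$ and $s_iu$. Vector fields $v,v'$ are *$f$-related* if $f_*v=v'\circ f$. The general theory uses only the following facts.

* **(F1)** $T_x$ is an $\mathcal O(U)$-module, $f_*$ is linear, and both are compatible with precomposition in $U$.
* **(F2)** $\mathfrak X(M)$ has a Lie bracket, meaning a biadditive antisymmetric bracket satisfying the Jacobi identity. It acts on $\mathcal O(M)$ by derivations, and the Leibniz rule holds [10, 3].
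* **(F3)** If $v,w$ are $f$-related to $v',w'$, then $[v,w]$ is $f$-related to $[v',w']$, and $v\cdot(\phi\circ f)=(v'\cdot\phi)\circ f$. See [11, Proposition 2.9] and [2, §2].

Let $X$ be a simplicial object of $\mathcal C$ and put $\mathcal O=\mathcal O(X_0)$. A *Lie–Rinehart algebra over $X_0$* is an $\mathcal O$-module with a Lie bracket and an $\mathcal O$-linear, bracket-preserving anchor $\rho$ to $\mathfrak X(X_0)$, such that
$$[a,\phi b]=\phi[a,b]+(\rho(a)\cdot\phi)\,b .$$
These are the axioms that [2] imposes on the sections of an abstract Lie algebroid.

An *$L_\infty$-algebroid* is a nonnegatively graded $\mathcal O$-module with an $L_\infty$-structure $(\ell_n)$ and a strict $\mathcal O$-linear morphism $\rho$ to $\mathfrak X(X_0)$. The bracket $\ell_2$ must satisfy the rule above, and all other $\ell_n$ must be $\mathcal O$-multilinear.

The *tangent complex* $A=A(X)$ is
$$A_k=\{a\in T_e\mid d_1a=\dots=d_{k+1}a=0\}\qquad(k\ge0),$$
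where $e:X_0\to X_{k+1}$ is the total degeneracy. Its differential is $d_0$ and its anchor is $d_0:A_0\to\mathfrak X(X_0)$. For a differentiable groupoid, $A$ is concentrated in degree $0$, where it is the module of sections considered in [2].

### 1.3 New results

**Definition.** Let $0<i<r$, and let $z:U\to X_r$ be of the form $s_{r-1}x$. A *tangent horn* of type $(r,i)$ over $z$ is a family $u_j\in T_{d_jz}$, $j\ne i$, with $d_ju_l=d_{l-1}u_j$ for $j<l$. A *filler* is a $w\in T_z$ with $d_jw=u_j$ for all $j\neq i$.

* $X$ **has translations** if, for every $r\ge2$, every tangent horn of type $(r,r-1)$ has a filler.
* A **cleavage** is a choice of a filler $F(u)$ for each tangent horn. It must be $\mathcal O(U)$-linear in $u$, natural in $U$, and *normal*: if $u$ has a degenerate filler $s_jw'$, then $F(u)=s_jw'$.

For $r=2$, the first condition lets us right-translate a vertical vector at a unit along an arrow, not necessarily uniquely. The word "cleavage" is borrowed from [12].

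**Theorem A.** *Every simplicial object $X$ of $\mathcal C$ has a canonical simplicial Lie–Rinehart algebra $\mathfrak L(X)$ over $X_0$. Its normalized complex $N\mathfrak L(X)$ is a dg Lie–Rinehart algebra, and there is a canonical $\mathcal O$-linear, anchor-preserving chain map*
$$\mathrm{ev}:N\mathfrak L(X)\to A(X).$$

1. *If $X$ has translations, then $\mathrm{ev}$ is a quasi-isomorphism. In particular $H_*(A)$ is canonically a graded Lie–Rinehart algebra.*
2. *If $X$ has a cleavage, then $\mathrm{ev}$ is an $\mathcal O$-linear deformation retraction. If moreover $\mathcal O$ is a $\mathbb Q$-algebra, then $A$ is an $L_\infty$-algebroid, with an $L_\infty$-quasi-isomorphism to $N\mathfrak L(X)$.*
3. *If $X$ is a differentiable groupoid, then it has a cleavage, $\mathfrak L(X)$ is the constant simplicial algebra of invariant vector fields, and $\mathrm{ev}$ is the isomorphism of [2].*
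4. *If $X$ is a finite-dimensional Lie $\infty$-groupoid, then $N\mathfrak L(X)$ is quasi-isomorphic, as an $L_\infty$-algebroid, to the higher Lie algebroid of [9].*

Part 1 needs no Kan condition on $X$, no horn objects, no cartesian structure and no restriction on the characteristic. Its hypothesis cannot be dropped (Example 5). Proposition 7 provides cleavages for smooth, algebraic, Banach and diffeological examples.

**Theorem B.** *Let $G$ be a category object of $\mathcal C$, and suppose that $T$ preserves the single limit*
$$G_3=G_1\times_{G_0}G_1\times_{G_0}G_1 .$$
*Then the invariant vector fields form a Lie–Rinehart algebra over $G_0$, and restriction to the units identifies them with $A_0$.*

*This fails if $G_3$ is replaced by $G_2$. It fails even for a groupoid in a finitely complete cartesian tangent category with scalar multiplication, with $G_2$ preserved by every $T^n$.*

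## 2. The construction

Put $Y_n=X_{n+1}$ for $n\ge-1$. With the operators $d_i,s_i$ for $0\le i\le n$, this is Illusie's décalage, an augmented simplicial object. We also use
$$p=d_{n+1}:Y_n\to X_n\ \ (n\ge0),\qquad c=s_{n+1}:Y_n\to Y_{n+1},\qquad q=d_0^{\,n+1}:Y_n\to X_0 .$$
The map $p:Y\to X$ is simplicial. The map $q$ takes the last vertex, and is invariant under $c$ and all operators of $Y$. On $Y_n$ we have
$$d_ic=cd_i,\quad s_ic=cs_i\quad(0\le i\le n),\qquad d_{n+1}c=1,\qquad pc=1. \tag{1}$$

For $y:U\to Y_n$ with $n\ge0$, let $V(y)=\{u\in T_y\mid p_*u=0\}$. The modules
$$\mathfrak a_k=V(c^{k+1}:X_0\to Y_k)$$
form a simplicial $\mathcal O$-module. Its Moore complex $\bigcap_{i\ge1}\ker d_i$ is $A$.

**Definition.** An element of $\mathfrak L_k=\mathfrak L(X)_k$ is a family of vector fields $v_\sigma\in\mathfrak X(Y_n)$, indexed by all monotone maps $\sigma:[n]\to[k]$ with $n\ge0$, such that
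$$p_*v_\sigma=0,\qquad\text{and}\qquad d_iv_\sigma=v_{d_i\sigma}\circ d_i\quad\text{for } n\ge1,\ 0\le i\le n .$$
Simplicial operators act by $(\theta^*v)_\sigma=v_{\theta\sigma}$. Put
$$[v,w]_\sigma=[v_\sigma,w_\sigma],\qquad(\phi v)_\sigma=(\phi\circ q)\,v_\sigma .$$

Each defining condition says that two vector fields are related, so $\mathfrak L_k$ is closed under the bracket by (F3). We deliberately impose no compatibility with degeneracies. The construction is a relative and higher analogue of the Lie 2-algebra of multiplicative vector fields [5].

**The anchor.** Let $\sigma^+:[n+1]\to[k]$ extend $\sigma$ by $n+1\mapsto k$, and let $(k):[0]\to[k]$ be the last vertex. By (1), $v_\sigma=d_{n+1}v_{\sigma^+}\circ c$. Therefore
$$q_*v_\sigma=q_*d_0^{\,n+1}v_{\sigma^+}\circ c=q_*v_{(k)}\circ c\circ q .$$
So every $v_\sigma$ is $q$-related to the vector field
$$\rho(v)=q_*v_{(k)}\circ c\in\mathfrak X(X_0).$$
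Since $q$ is a split epimorphism, this property determines $\rho(v)$. Hence $\rho$ is $\mathcal O$-linear and invariant under simplicial operators, and it preserves brackets by (F3). The Leibniz rule follows from (F2) and $v_\sigma\cdot(\phi\circ q)=(\rho(v)\cdot\phi)\circ q$. Thus $\mathfrak L$ is a simplicial Lie–Rinehart algebra.

The shuffle formula makes the Moore complex $N\mathfrak L$ a dg Lie algebra [21, I.4]. The anchor vanishes on its positive-degree part, because $\rho=\rho d_1$ there. So $N\mathfrak L$ is a dg Lie–Rinehart algebra.

**Evaluation.** Define $\mathrm{ev}:\mathfrak L_k\to\mathfrak a_k$ by
$$\mathrm{ev}(v)=v_{\mathrm{id}_{[k]}}\circ c^{k+1}.$$
This map is $\mathcal O$-linear and commutes with faces. It therefore gives chain maps of the alternating face complexes and of the Moore complexes. For $k=0$ we have $\rho=d_0\,\mathrm{ev}$.

The inclusion of a Moore complex in the alternating face complex is an $\mathcal O$-linear homotopy equivalence. We may therefore study $\mathrm{ev}$ on either complex.

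## 3. Evaluation is a quasi-isomorphism

**Lemma 1.** *Suppose $X$ has translations. Let $0\le n<m$ and $z=cy:U\to Y_m$. Let $u_i\in V(d_iz)$, $0\le i\le n$, satisfy $d_iu_j=d_{j-1}u_i$ for $i<j$. Then there is $w\in V(z)$ with $d_iw=u_i$ for all $i\le n$.*

*A cleavage provides a linear and natural choice $w=F(u_0,\dots,u_n)$. It satisfies $F(d_0w,\dots,d_nw)=w$ whenever $w=s_jw'\in V(z)$ with $j<n$.*

*Proof.* Use induction on $m-n$. If $m=n+1$, adjoin the zero vector as the face $p$. This gives a tangent horn in $X$ of type $(m+1,m)$, and any filler will do.

Let $m>n+1$. Then $d_{n+1}z=cd_{n+1}y$. The vectors $d_nu_i$, $i\le n$, are a compatible family over this simplex. By the case $(n,m-1)$ there is $u_{n+1}\in V(d_{n+1}z)$ with $d_iu_{n+1}=d_nu_i$. Now apply the case $(n+1,m)$.

With a cleavage, each step is linear and natural. Suppose that $u_i=d_iw$ with $w=s_jw'$ and $j<n$. The base case returns $w$ by normality. In the inductive step, $d_{n+1}w=s_jd_nw'$, so the first application returns $u_{n+1}=d_{n+1}w$ and the second returns $w$. ∎

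### 3.1 An interpolating double complex

Let $[-1]=\emptyset$. For $k,l\ge-1$, let $B_{k,l}$ be the $\mathcal O$-module of families
$$w_\sigma\in V\big(c^{l+1}:Y_n\to Y_{n+l+1}\big),\qquad\sigma:[n]\to[k],\quad n\ge-1,\quad n+l+1\ge0,$$
that satisfy
$$d_iw_\sigma=w_{d_i\sigma}\circ d_i\qquad(0\le i\le n,\ \ n+l\ge0). \tag{2}$$
As before, $\mathcal O$ acts through $q$. By construction,
$$B_{k,-1}=\mathfrak L_k,\qquad B_{-1,l}=\mathfrak a_l,\qquad B_{-1,-1}=0 .$$

In the variable $k$, reindexing makes $B$ an augmented simplicial module. Call its faces $d'_i$. In the variable $l$, define
$$(d''_jw)_\sigma=d_{n+1+j}\,w_\sigma\qquad(0\le j\le l).$$
These operators preserve (2), satisfy the face identities, and commute with the $d_i'$. Form the complex
$$\mathrm{Tot}_m=\bigoplus_{k+l+1=m}B_{k,l},\qquad D=\sum_{i=0}^k(-1)^id'_i+\sum_{j=0}^l(-1)^{k+1+j}d''_j .$$
It contains the alternating face complexes $\mathfrak L$ and $\mathfrak a$ as degreewise split subcomplexes.

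Define $\mathrm{Ev}:B_{k,l}\to\mathfrak a_{k+l+1}$ by $\mathrm{Ev}(w)=w_{\mathrm{id}_{[k]}}\circ c^{k+1}$. By (2) and the definition of $d''_j$,
$$d_i\,\mathrm{Ev}=\mathrm{Ev}\,d'_i\quad(i\le k),\qquad d_{k+1+j}\,\mathrm{Ev}=\mathrm{Ev}\,d''_j .$$
So $\mathrm{Ev}:\mathrm{Tot}\to\mathfrak a$ is a chain map. It restricts to the identity on $\mathfrak a$ and to $\mathrm{ev}$ on $\mathfrak L$.

**Lemma 2.** *For any $X$ and any $k\ge0$, the complex $(B_{k,l})_{l\ge-1}$ is $\mathcal O$-linearly contractible.*

*Proof.* Define $\gamma:B_{k,l}\to B_{k,l+1}$ by $(\gamma w)_\sigma=w_{\sigma^+}\circ c$. For $i\le n$ we have $d_i(\sigma^+)=(d_i\sigma)^+$ and $d_ic=cd_i$, so $\gamma w$ satisfies (2). Moreover,
$$(d''_0\gamma w)_\sigma=d_{n+1}w_{\sigma^+}\circ c=w_\sigma\circ d_{n+1}c=w_\sigma ,$$
$$(d''_{j+1}\gamma w)_\sigma=d_{n+2+j}w_{\sigma^+}\circ c=(\gamma d''_jw)_\sigma .$$
Thus $\gamma$ is a contracting homotopy. ∎

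**Lemma 3.** *Let $l\ge0$. If $X$ has translations, the complex $(B_{k,l})_{k\ge-1}$ is acyclic. If $X$ has a cleavage, it is $\mathcal O$-linearly contractible.*

*Proof.* Choose a solution $F(u_0,\dots,u_n)$ of each problem in Lemma 1 with $z=c^{l+1}:Y_n\to Y_{n+l+1}$, taking $F(0,\dots,0)=0$. If there is a cleavage, use the solutions it provides.

For $w\in B_{k,l}$, define $\kappa w\in B_{k+1,l}$ by recursion on the dimension $n$ of $\sigma:[n]\to[k+1]$. Write $\delta^i$ for the cofaces.

* If $\sigma$ misses $0$, write $\sigma=\delta^0\sigma'$ and put $(\kappa w)_\sigma=w_{\sigma'}$.
* Otherwise put
$$(\kappa w)_\sigma=F\big((\kappa w)_{d_0\sigma}\circ d_0,\ \dots,\ (\kappa w)_{d_n\sigma}\circ d_n\big).$$

The arguments of $F$ are compatible, by (2) in dimension $n-1$. The resulting family satisfies (2) by construction. Clearly $d_0'\kappa=1$ and $\kappa0=0$.

We also have $d'_{i+1}\kappa w=\kappa d'_iw$. At simplices that miss $0$, this follows from $\delta^{i+1}\delta^0=\delta^0\delta^i$. At the other simplices, both sides are obtained from their values on faces by the same function $F$, so they agree by induction.

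Every homology class of an augmented simplicial abelian group has a representative $w$ all of whose faces vanish. Such a $w$ is the boundary of $\kappa w$. This proves acyclicity. With a cleavage, $\kappa$ is $\mathcal O$-linear and is therefore a contracting homotopy. ∎

### 3.2 Proof of Theorem A(1)

The quotients $\mathrm{Tot}/\mathfrak a$ and $\mathrm{Tot}/\mathfrak L$ are the total complexes of the parts $k\ge0$ and $l\ge0$ of $B$. They have finitely many summands in each degree, so they are acyclic by Lemmas 2 and 3.

Both inclusions $\mathfrak a\to\mathrm{Tot}\leftarrow\mathfrak L$ are therefore quasi-isomorphisms. The map $\mathrm{Ev}$ is left inverse to the first inclusion, so it is a quasi-isomorphism. Hence so is $\mathrm{ev}=\mathrm{Ev}|_{\mathfrak L}$. ∎

With a cleavage we get more. Let $h$ be the contraction of the rows or columns of one of the two quotients, with the appropriate signs. Then $Dh+hD$ is the identity plus an operator that is nilpotent in each degree. It is thus a null-homotopic automorphism, so the quotient is contractible. Since the inclusions are degreewise split, they are homotopy equivalences. Consequently:
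$$\text{if $X$ has a cleavage, $\mathrm{ev}$ is an $\mathcal O$-linear homotopy equivalence.}\tag{3}$$

### 3.3 Morphisms

Say that $f:X\to X'$ *lifts translations* if, for each tangent horn $u$ of type $(r,r-1)$ in $X$, every filler of $f_*u$ is the image of a filler of $u$. Kan fibrations of Lie $\infty$-groupoids have this property, because their relative horn maps are submersions.

**Corollary 4.** *Suppose that $X'$ has translations, $f$ lifts translations, and $f_0$ is invertible. Then there is a span of simplicial Lie–Rinehart algebras*
$$\mathfrak L(X)\xleftarrow{\ \sim\ }\mathfrak L(f)\longrightarrow\mathfrak L(X')$$
*that induces $f_*:H_*A(X)\to H_*A(X')$. In particular this map preserves brackets. If it is bijective, $\mathfrak L(X)$ and $\mathfrak L(X')$ are weakly equivalent.*

*Proof.* The arrow category of $\mathcal C$ is a tangent category with the componentwise structure, and $f$ is a simplicial object in it. This object has translations: fill the component in $X'$, restrict the filler to the source of the test arrow, and lift it to $X$. In the same way $X$ has translations. Since $f_0$ is invertible, $A(f)\cong A(X)$. Apply Theorem A(1) to $X$, $f$ and $X'$. ∎

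I do not prove functoriality for arbitrary simplicial maps.

**Example 5 (the hypothesis is needed).** Work in real affine schemes. Let $X_n\subset(\mathbb A^3)^{n+1}$ be the closed subscheme of tuples $(x_i,y_i,z_i)_{0\le i\le n}$ defined by two conditions:

* all products of two of the differences $x_j-x_i$, $y_j-y_i$, $z_j-z_i$ vanish, for all choices of indices;
* $z_j-z_i=x_i(y_j-y_i)$ for all $i,j$.

Deleting and repeating points makes $X$ simplicial. Let $E\subset\mathfrak X(\mathbb A^3)$ be the submodule spanned by $\partial_x$ and $\partial_y+x\partial_z$. A tangent vector along $e$ is a tuple of vector fields whose differences lie in $E$. So $A$ is $E$ in degree zero, and the anchor is the inclusion. Since $E$ is not closed under brackets, $H_*(A)$ has no Lie–Rinehart structure with this anchor.

## 4. Proof of Theorem A(2)

**A section of $\mathrm{ev}$.** Let $y:U\to Y_n$. The extra degeneracy $c$ defines the standard homotopy
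$$H_y:\Delta^n\times\Delta^1\to\mathcal C(U,Y_\bullet)$$
from $y$ to the totally degenerate simplex $c^{n+1}qy$. It is compatible with the faces of $y$. Its top simplices are
$$y^j=c^{\,n+1-j}\,d_{j+1}\cdots d_n\,y\qquad(0\le j\le n).$$

Given $a\in V(c^{n+1}qy)$, we lift $H_y$ to vertical tangent vectors, with value $a$ on $\Delta^n\times\{1\}$. By induction on $n$, the lift is already defined on $\partial\Delta^n\times\Delta^1$. The rest of the prism is obtained by attaching $y^0,\dots,y^n$ in this order, with $y^j$ attached along $\Lambda^{n+1}_{j+1}$.

Each $y^j$ lies in the image of $c$. After adjoining zero as the face $p$, each lifting problem is therefore a tangent horn in $X$ of type $(n+2,j+1)$. Fill it using the cleavage.

Let $\tau(y,a)\in V(y)$ be the restriction of the lift to $\Delta^n\times\{0\}$. It is linear in $a$, natural in $U$, and satisfies $d_i\tau(y,a)=\tau(d_iy,d_ia)$. If $y=c^{n+1}qy$, then normality and induction show that the top simplices of the lift are the $s_ja$. In that case $\tau(y,a)=a$.

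It follows that
$$g(a)_\sigma=\tau\big(\mathrm{id}_{Y_n},(\sigma^*a)\circ q\big)$$
defines an $\mathcal O$-linear simplicial map $g:\mathfrak a\to\mathfrak L$ with $\mathrm{ev}\,g=1$.

By (3), there is an $\mathcal O$-linear homotopy $h$ on $N\mathfrak L$ between $1$ and $g\,\mathrm{ev}$. The usual modification of $h$ ensures that
$$hg=0,\qquad\mathrm{ev}\,h=0,\qquad h^2=0 .$$
This is the required deformation retraction.

**Transfer.** Suppose $\mathcal O$ is a $\mathbb Q$-algebra. The homotopy transfer theorem [18, §10.3] gives an $L_\infty$-structure on $A$ over $\mathbb Q$ and an $L_\infty$-quasi-isomorphism $(g_n)$ to $N\mathfrak L$. Here $g_1=g$ and, for $n\ge2$,
$$g_n=\pm h\,b_n,\qquad\ell_n=\mathrm{ev}\,b_n,\qquad b_n=\sum\pm[g_i(\dots),g_{n-i}(\dots)].$$
The sum runs over the partitions of the arguments into two nonempty sets.

It remains to check compatibility with $\mathcal O$; compare [20, §2]. Assume inductively that $g_1,\dots,g_{n-1}$ are $\mathcal O$-multilinear. For $i\ge2$, the values of $g_i$ have positive degree and hence zero anchor. So the failure of $b_n$ to be $\mathcal O$-linear in any argument is an $\mathcal O$-linear combination of values of $g_{n-1}$.

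Such values are killed by $h$, so $g_n$ is multilinear. For $n\ge3$ they are also killed by $\mathrm{ev}$, so $\ell_n$ is multilinear. Finally, $\ell_2(a,b)=\mathrm{ev}[ga,gb]$ satisfies the Leibniz rule because $\mathrm{ev}\,g=1$. It satisfies $\rho\,\ell_2(a,b)=[\rho a,\rho b]$ because $\mathrm{ev}$ and $g$ preserve anchors. ∎

## 5. Ordinary groupoids

Let $G$ be a category object, so that $\mathcal C(U,G_\bullet)$ is the nerve of a category for each $U$. Write $s=d_1$ and $t=d_0$ on $G_1$, and use generalized elements.

Suppose $T$ preserves $G_2=G_1\times_{G_0}G_1$. Then composable tangent vectors have a product $u\cdot u'$. It is linear in the pair $(u,u')$, has the vectors $s_0u$ as units, and satisfies $0_g\cdot0_h=0_{gh}$. As in [2], call $v\in\mathfrak X(G_1)$ *invariant* if
$$s_*v=0,\qquad v(gh)=v(g)\cdot0_h .$$

**Proof of the first part of Theorem B.** The comparison map for $TG_2$ is a retract of the comparison map for $TG_3$, through $s_0$ and $d_0$. So $T$ preserves $G_2$. Every composable triple of tangent vectors comes from $TG_3$, so the product is associative.

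For $a\in A_0$ put $\vec a(g)=a(tg)\cdot0_g$. This vector field is invariant by associativity, and it restricts to $a$ on the units. Conversely, an invariant $v$ satisfies $v(g)=v(1_{tg})\cdot0_g$. So $a\mapsto\vec a$ is a bijection onto the invariant vector fields. It is additive, and
$$\overrightarrow{\phi a}=(\phi\circ t)\,\vec a,\qquad t_*\vec a=\rho(a)\circ t. \tag{4}$$

If $s_*v=0$, there is a unique $\tilde v\in\mathfrak X(G_2)$ that is $d_0$-related to $v$ and $d_2$-related to $0$, namely $\tilde v(g,h)=(v(g),0_h)$. The field $v$ is invariant exactly when $\tilde v$ is $d_1$-related to $v$.

Let $v,w$ be invariant. By (F3), we have $s_*[v,w]=0$ and $\widetilde{[v,w]}=[\tilde v,\tilde w]$, and this field is $d_1$-related to $[v,w]$. So $[v,w]$ is invariant. The Leibniz rule and the compatibility of $\rho$ with brackets follow from (4), (F2) and (F3). ∎

Whenever the vertical bundle along the units exists as a bundle of modules, its module of sections is $A_0$. It is then an abstract Lie algebroid in the exact sense of [2].

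**Proof of Theorem A(3).** For a differentiable groupoid, $T$ preserves every $G_n$. So both $\mathcal C(U,TG_\bullet)$ and $\mathcal C(U,G_\bullet)$ are nerves. Tangent horns therefore have unique fillers, and uniqueness makes these a cleavage.

Let $v\in\mathfrak L_k$. The conditions at an edge $(i\le j)$ of $\Delta^k$ say that $v_{(i)}(gh)=v_{(j)}(g)\cdot0_h$. Taking $h$ to be a unit shows that all $v_{(i)}$ equal a single invariant field $u$. Verticality and compatibility with $d_0^{\,n}$ then force
$$v_\sigma(g_{n+1},\dots,g_1)=\big(u(g_{n+1}),0_{g_n},\dots,0_{g_1}\big).$$
Conversely, this formula defines an element of $\mathfrak L_k$ for every invariant $u$. The map $\mathrm{ev}$ restricts $u$ to the units. ∎

The next example completes the proof of Theorem B.

**Example 6 (composable pairs do not suffice).** Let $Q$ be the real affine scheme of unit octonions. For an affine scheme $M=\operatorname{Spec}B$, the set $Q(M)\subset\mathbb O\otimes B$ is a loop. By Artin's theorem, any two of its elements generate a subgroup.

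*The category.* An object of $\mathcal C$ is a real affine scheme $M$ together with a finite family $(H_\lambda)_{\lambda\in S}$ of subgroups of $Q(M)$. A morphism to $(M',(H'_\lambda)_{\lambda\in S'})$ is a pair $f:M\to M'$, $\alpha:S'\to S$, with $f^*H'_\lambda\subset H_{\alpha(\lambda)}$ for all $\lambda\in S'$.

Finite limits exist. Take the limit of the schemes and the colimit of the index sets. Then pass to the closed subscheme on which, for each resulting index, the pulled-back groups with that index generate a subgroup. Its equations are the coefficients of the associators of words. For products no equations are needed.

*The tangent structure.* Put $T(M,H)=(TM,\pi^*H)$ and $R=(\mathbb A^1,\emptyset)$. For a fixed $(M,H)$, pulling back $H$ defines a functor from affine $M$-schemes to $\mathcal C$, and this functor preserves pullbacks. The structure maps and axioms of a tangent category with scalar multiplication, evaluated at $M$, are maps, commutative diagrams and pullback squares of $M$-schemes. They hold for affine schemes [3], so they hold in $\mathcal C$. The description of products shows that $\mathcal C$ is cartesian.

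*The groupoid.* Let $Q_n\subset Q^n$ be the closed subscheme of tuples that generate a subgroup. Let $G_n$ be $Q_n$ together with the single subgroup generated by the $n$ coordinates. Then
$$\mathcal C\big((M,H),G_n\big)=\coprod_\lambda H_\lambda^{\,n}.$$
This is the nerve of a groupoid, naturally in $(M,H)$, so $G$ is a groupoid object. Similarly,
$$\mathcal C\big((M,H),T^rG_n\big)=\coprod_\lambda\{u\in T^rQ_n(M)\mid u\text{ lies over }H_\lambda^{\,n}\}.$$
Since $Q_2=Q\times Q$, every $T^r$ preserves $G_2$.

Here $A_0=T_1Q=\operatorname{Im}\mathbb O\cong\mathbb R^7$. An invariant vector field must have the form $v(g)=ag$ with $a\in\operatorname{Im}\mathbb O$, and must satisfy $a(gh)=(ag)h$ for all unit octonions $g,h$. The nucleus of $\mathbb O$ is $\mathbb R$, so $a=0$. Thus there is no nonzero invariant vector field, although $A_0\ne0$. ∎

## 6. Existence of cleavages

Finite-dimensional manifolds are assumed Hausdorff and second countable. A Lie $\infty$-groupoid is a simplicial manifold whose horn projections are surjective submersions.

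Germs of real or complex Banach manifolds form a tangent category with scalars in the ground field. An object is a pair $(M,Z)$ with $Z\subset M$. A morphism is a germ along $Z$ of a map carrying $Z$ into $Z'$. The tangent functor is $T(M,Z)=(TM,\pi^{-1}Z)$, with the usual structure maps.

**Proposition 7.** *Each of the following has a cleavage.*

(a) *A simplicial object, in any tangent category, whose inner horn objects exist and are preserved by $T$, and whose inner horn projections $\chi$ have sections $\mu$ with $\mu\chi s_j=s_j$ for all $j$.*

(b) *A finite-dimensional Lie $\infty$-groupoid.*

(c) *A simplicial affine scheme, over any commutative ring, whose inner horn projections are smooth.*

(d) *The germ, at any point of $X_0$, of any real or complex simplicial Banach manifold.*

(e) *The simplicial elastic diffeological space $C^\infty(\Sigma,X_\bullet)$, for any manifold $\Sigma$ and any $X$ as in* (b).

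*Proof.* For (a), take $F=T\mu$.

In cases (b), (c) and (d), we first claim that the horn object $X(\Lambda^r_i)$ exists and is preserved by $T$. We also claim that
$$TX_r\to\chi^*TX(\Lambda^r_i)$$
is a split epimorphism whose kernel $K$ is a retract of a trivial bundle $X_r\times W$.

In case (b), the horn object is an iterated pullback along submersions [14], and the rest follows from partitions of unity.

In case (c), $T$ preserves all limits. Smoothness makes the cotangent sequence of $\chi$ split exact, with finitely generated projective relative differentials.

In case (d), we follow the local Kan argument of [13, 9] and treat all horns by induction on $r$. The horn $\Lambda^r_i$ is built from a vertex by filling horns of smaller dimension. So $X(\Lambda^r_i)$ is an iterated pullback along germs of split submersions. At the base point, the derivative of $\chi$ is a horn projection of a simplicial Banach space. Moore's filling formula gives it a bounded linear section. By the inverse function theorem, $\chi$ is locally a product projection, which proves the claim.

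Now choose $\iota:K\to X_r\times W$ with a retraction $\varrho$, and extend $\iota$ to a $W$-valued one-form $\alpha$ on $X_r$. Modify $\alpha$ successively as follows:
$$\alpha\leftarrow\alpha-d_j^*s_j^*\alpha\quad(j=i-1,\dots,0),\qquad\text{then}\qquad\alpha\leftarrow\alpha-d_{j+1}^*s_j^*\alpha\quad(j=i,\dots,r-1).$$
The step with index $j$ makes $s_j^*\alpha=0$. It preserves the equations $s_l^*\alpha=0$ obtained earlier, because
$$s_jd_js_l=s_ls_jd_j\quad(l>j),\qquad s_jd_{j+1}s_l=s_ls_{j-1}d_j\quad(l<j).$$
No step uses $d_i$, so no step changes $\alpha|_K$. Hence $\ker(\varrho\alpha)$ is a complement to $K$ that contains all degenerate vectors. Let $F(u)$ be the unique filler in this complement.

For (e), these mapping spaces are elastic, and $TC^\infty(\Sigma,M)=C^\infty(\Sigma,TM)$ [6, Corollary 5.12]. The cleavage in (b) is given by smooth bundle maps, which can be applied pointwise on $\Sigma$. ∎

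For example, (d) and Theorem A(2) give an $L_\infty$-structure on the tangent complex of every Banach Lie $\infty$-group in the sense of [14].

## 7. Proof of Theorem A(4)

Let $X$ be a finite-dimensional Lie $\infty$-groupoid, so that $\mathcal O=C^\infty(X_0)$. Write $(C(X),\delta)$ for the normalized smooth cochains with the cup product.

We use the following result of Cabrera and del Hoyo [9, the theorems "Differentiation" and "Abstract differentiation"]. Let $J^n\subset C^n(X)$ be spanned by the *overlapping products*. These are pointwise products $ff'$ with $s_j^*f=0$ for $j\in S$ and $s_j^*f'=0$ for $j\in S'$, where
$$S\cup S'=\{0,\dots,n-1\},\qquad S\cap S'\neq\emptyset .$$
Then $C(X)/(J+\delta J)$ is a semi-free commutative dg algebra. The derivative along the units identifies its indecomposables with the dual of the tangent complex. It is by definition the Chevalley–Eilenberg algebra $\mathrm{CE}(A_X)$ of the higher Lie algebroid $A_X$.

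We compare this with our construction by means of a van Est map, following the perturbation method of Li-Bland and Meinrenken [17].

### Step 1. A smaller model

Let $\mathfrak M\subset\mathfrak L$ consist of the families that also satisfy
$$s_jv_\sigma=v_{s_j\sigma}\circ s_j\qquad(0\le j\le n). \tag{5}$$
It is a simplicial Lie–Rinehart subalgebra. Put $\mathfrak m=N\mathfrak M$.

Impose (5) on all $B_{k,l}$ as well. This gives a sub-double complex, which $\gamma$ preserves by (1).

Choose a cleavage by Proposition 7(b). Then $\kappa$ also preserves (5). This is clear if $\sigma$ misses $0$. Otherwise, naturality of $F$, induction on $n$, and the last assertion of Lemma 1 give
$$(\kappa w)_{s_j\sigma}\circ s_j=F\big(d_0s_j(\kappa w)_\sigma,\dots,d_{n+1}s_j(\kappa w)_\sigma\big)=s_j(\kappa w)_\sigma .$$

The proof in §3.2 therefore shows that $\mathrm{ev}:\mathfrak m\to A$ is a quasi-isomorphism. Hence so is the inclusion $\mathfrak m\subset N\mathfrak L$.

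### Step 2. An action on cochains

Let $\mathcal D_n$ be the coalgebra of finitely supported distributions on $Y_n$. The formula $(v\mu)(f)=-\mu(v_{\mathrm{id}}f)$ defines a simplicial Lie action of $\mathfrak M$ on $\mathcal D$ by coderivations. The shuffle map turns it into a dg Lie action of $\mathfrak m$ on $N\mathcal D$.

This action is by coderivations of the Alexander–Whitney coproduct. To see this, make $E=\mathbb R\oplus\mathfrak M$ a simplicial coalgebra with $\mathfrak M$ primitive. Then $E\otimes\mathcal D\to\mathcal D$ is a coalgebra map, and $\mathfrak m$ is primitive in $NE$. The claim follows because the shuffle map $NE\otimes N\mathcal D\to N(E\otimes\mathcal D)$ is a coalgebra map (Eilenberg–Moore; see [4, Chapter 5]).

By transposition, $\mathfrak m$ acts on $C(Y)$ by derivations. For $\xi\in\mathfrak m_k$ and $f\in C^{k+n}(Y)$, the action is
$$\xi\cdot f=\sum\pm\,Y(\beta)^*(\xi_\alpha f), \tag{6}$$
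summed over the injective monotone maps $(\alpha,\beta):[k+n]\to[k]\times[n]$. In particular the action preserves smoothness and is $\mathcal O$-linear in $\xi$. It extends the anchor action on the central subalgebra $q^*\mathcal O$, and it annihilates $p^*C(X)$.

Form the Chevalley–Eilenberg dg algebra with coefficients,
$$\mathcal E=\operatorname{Hom}_{\mathcal O}\big(\operatorname{Sym}_{\mathcal O}(\mathfrak m[1]),\,C(Y)\big).$$
Its differential is $D=\delta+\nu$. Here $\nu$ is the sum of three terms, coming from the differential of $\mathfrak m$, its bracket, and its action. Each of them raises the $\mathfrak m[1]$-degree, which is $\sum(|\xi_i|+1)$ on arguments $\xi_i$. There are dg algebra maps
$$p^*:C(X)\to\mathcal E,\qquad\iota=q^*:\mathrm{CE}(\mathfrak m)\to\mathcal E .$$

### Step 3. A multiplicative retraction

Define $\epsilon:C(Y)\to\mathcal O$ to be $c^*$ in degree zero and zero in other degrees. Define $h=(-1)^nc^*:C^n(Y)\to C^{n-1}(Y)$ for $n\ge1$, and $h=0$ on $C^0(Y)$. From (1), the identity $cc=s_{n+1}c$ on $Y_n$, and the cup product formula, we obtain
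$$\delta h+h\delta=1-\iota\epsilon,\qquad\epsilon\iota=1,\qquad h^2=0,\quad h\iota=0,\quad\epsilon h=0,$$
$$h(xy)=(-1)^{|x|}x\,h(y)+h(x)\,\iota\epsilon(y). \tag{7}$$
These operators are $\mathcal O$-linear, so they extend to $\mathcal E$ with the same identities.

Put $I=\operatorname{im}h+D(\operatorname{im}h)$. The operator
$$P=Dh+hD+\iota\epsilon=1+\nu h+h\nu$$
is unipotent in each degree, hence invertible. Therefore $\mathcal E=\operatorname{im}\iota+I$.

This sum is direct. Suppose $\iota z=x+Dx'$ with $x,x'\in\operatorname{im}h$. Applying $h$ gives $Px'=0$, so $x'=0$. Applying $\epsilon$ then gives $z=0$.

By (7), $\operatorname{im}h$ is stable under right multiplication by $\operatorname{im}\iota$. By (7) again, it is then a left ideal. Since $D$ is a derivation, $I$ has both properties too. As $\mathcal E=\operatorname{im}\iota\oplus I$, it follows that $I$ is a two-sided dg ideal.

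The projection $\Pi:\mathcal E\to\mathrm{CE}(\mathfrak m)$ along $I$ is thus a dg algebra map. Applying $\Pi$ to $1=\iota\epsilon+h\delta+Dh-\nu h$ gives $\Pi=\epsilon-\Pi\nu h$. We obtain a dg algebra map
$$\Phi=\Pi p^*=\sum_{r\ge0}\epsilon(-\nu h)^rp^*:\ C(X)\to\mathrm{CE}(\mathfrak m), \tag{8}$$
which is the identity on $\mathcal O$.

### Step 4. The map $\Phi$ annihilates $J$

For $a\in\mathbb Z$, let $Z^a\subset C^\infty(X_n)$ consist of the functions whose pullback along every simplicial operator $X_b\to X_n$ with $b<a$ is zero. Put
$$W^m=\sum_{a+a'=m}Z^aZ^{a'}.$$
Pullback along simplicial operators preserves these spaces, and $W^1=0$ on $X_0$.

If $s_j^*f=0$ for all $j\in S$, then $f\in Z^{|S|}$. Indeed, a monotone map $[n]\to[b]$ with $b<|S|$ must identify $j$ and $j+1$ for some $j\in S$. Hence $J^n\subset W^{n+1}$.

We claim that, for $\xi\in\mathfrak M_k$ and $\alpha:[n]\to[k]$,
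$$\xi_\alpha Z^a\subset Z^{a-k-1}\qquad\text{on }Y_n=X_{n+1}. \tag{9}$$
Let $f\in Z^a$, and let $\theta:[n+1]\to[b]$ be monotone with $b<a-k-1$. The map $(\alpha,\theta|_{[n]}):[n]\to[k]\times[b]$ factors through a surjection $\beta:[n]\to[n']$ with $n'\le k+b$. Write $\alpha=\alpha'\beta$. Then $X(\theta)$ factors through $Y(\beta)$. By (5),
$$Y(\beta)^*(\xi_\alpha f)=\xi_{\alpha'}\big(Y(\beta)^*f\big).$$
The right side vanishes because $Y_{n'}=X_{n'+1}$ and $n'+1<a$. This proves (9). By the product rule, $\xi_\alpha W^m\subset W^{m-k-1}$.

Now let $f\in J^n$ and $\sum(|\xi_i|+1)=n$. By (6) and (8), the function $\Phi(f)(\xi_1,\dots,\xi_r)$ is a sum of terms obtained from $f$ by two kinds of operation:

* pulling back along simplicial operators;
* applying components of elements $\eta_1,\eta_2,\dots$ of $\mathfrak m$, built from the $\xi_i$ by brackets and differentials, with $\sum(|\eta_i|+1)\le n$.

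Each term therefore lies in $W^1$ on $X_0$, and so vanishes. Since $\Phi$ is a cochain map, it also annihilates $\delta J$. Thus it descends to a dg algebra map
$$\mathrm{CE}(A_X)\to\mathrm{CE}(\mathfrak m).$$
This is an $L_\infty$-morphism of algebroids from $\mathfrak m$ to $A_X$.

### Step 5. The linear term

Let $f\in C^{k+1}(X)$ and $\xi\in\mathfrak m_k$. Consider a term of (8) with exactly one argument. The first $\nu$ applied must be the action term, and any later $\nu$ must be the term coming from the differential of $\mathfrak m$. The latter commutes with $\epsilon$, and $\epsilon h=0$. So only $r=1$ contributes.

Since $pc=1$, we have $hp^*f=\pm f\in C^k(Y)$. Formula (6) with $n=0$ now gives
$$\Phi(f)(\xi)=\pm(\xi_{\mathrm{id}}f)\circ c^{k+1}=\pm\,df(\mathrm{ev}\,\xi),$$
with a sign that depends only on $k$.

So the linear term of the $L_\infty$-morphism is $\mathrm{ev}$ up to sign, and it is a quasi-isomorphism by Step 1. We obtain quasi-isomorphisms of $L_\infty$-algebroids
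$$N\mathfrak L(X)\longleftarrow\mathfrak m\longrightarrow A_X .\qquad∎$$

## References

1. L. Aintablian, *Differentiation of higher groupoid objects in tangent categories*, dissertation, Bonn, 2025.
2. L. Aintablian, C. Blohmann, *Differentiable groupoid objects and their abstract Lie algebroids*, Appl. Categ. Structures 33 (2025), Paper 33; arXiv:2412.19697.
3. L. Aintablian, C. Blohmann, *Cartan calculus in tangent categories*, arXiv:2607.11169.
4. M. Aguiar, S. Mahajan, *Monoidal Functors, Species and Hopf Algebras*, AMS, 2010.
5. D. Berwick-Evans, E. Lerman, *Lie 2-algebras of vector fields*, Pacific J. Math. (2020); C. Ortiz, J. Waldron, *On the Lie 2-algebra of sections of an LA-groupoid*, J. Geom. Phys. (2019).
6. C. Blohmann, *Elastic diffeological spaces*, Contemp. Math. 794 (2024).
7. S. Bunk, L. Müller, J. Nuiten, R. J. Szabo, *Symmetries and higher-form connections in derived differential geometry*, arXiv:2602.03441.
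8. M. Burke, *The algebroid of a groupoid in a tangent category*, arXiv:1711.09328.
9. A. Cabrera, M. del Hoyo, *Geometric differentiation of simplicial manifolds*, arXiv:2602.09885.
10. J. R. B. Cockett, G. Cruttwell, *The Jacobi identity for tangent categories*, Cah. Topol. Géom. Différ. Catég. 56 (2015).
11. J. R. B. Cockett, G. Cruttwell, J.-S. P. Lemay, *Differential equations in a tangent category I*, Appl. Categ. Structures 29 (2021).
12. M. del Hoyo, G. Trentinaglia, *Higher vector bundles*, arXiv preprint, 2021.
13. F. Dorsch, *On the local Kan structure and differentiation of simplicial manifolds*, arXiv:2402.07857.
14. A. Henriques, *Integrating $L_\infty$-algebras*, Compos. Math. 144 (2008).
15. M. Lanfranchi, *The Lie group–Lie algebra correspondence in tangent categories*, arXiv:2609.03449.
16. D. Li, L. Ryvkin, A. Wessel, C. Zhu, *Differentiating $L_\infty$ groupoids*, arXiv:2309.00901.
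17. D. Li-Bland, E. Meinrenken, *On the van Est homomorphism for Lie groupoids*, Enseign. Math. 61 (2015).
18. J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.
19. J. P. Pridham, *Unifying derived deformation theories*, Adv. Math. 224 (2010).
20. B. Pym, P. Safronov, *Shifted symplectic Lie algebroids*, Int. Math. Res. Not. (2020).
21. D. Quillen, *Rational homotopy theory*, Ann. of Math. 90 (1969).
22. C. L. Rogers, *Higher differentiation via higher formal groupoids*, arXiv:2512.12979.
23. P. Ševera, *$L_\infty$ algebras as 1-jets of simplicial manifolds (and a bit beyond)*, arXiv:math/0612349.
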